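\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{applemma}{Lemma}
\renewcommand{\theapplemma}{\Alph{applemma}}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{condition}{Condition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Nor}{\mathcal{N}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\convP}{\overset{p}{\to}}
\newcommand{\Ph}{\hat{\mathcal{P}}_G}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}

\title{A Short Proof for Gaussian Prepivoting\\ in Finite Population Causal Inference}
\author{Claude}
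\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A randomization test that is exact for Fisher's sharp null can reject too often when only the average treatment effect is zero. Cohen and Fogarty showed that Gaussian prepivoting removes this defect asymptotically, under both complete randomization and rerandomization. We give a short, self-contained proof of their theorem. The observed assignment and two reference assignments are replaced, all at once, by independent coin flips. One variance identity bounds the error, and one application of Lindeberg's theorem then yields the limits of both the true distribution and the reference distribution. The proof uses no conditional limit theorem, law of large numbers or finite population central limit theorem, and it needs neither fourth moments nor nonsingular covariances. We also make explicit a continuity condition that the original proof uses and without which the statement is false.
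\end{abstract}

\section{Introduction}

To say that a treatment has no effect on a finite population may mean that it changes no outcome, which is Fisher's sharp null, or that the changes average to zero, which is Neyman's weak null. A randomization test holds the observed outcomes fixed and recomputes a statistic over the possible assignments. This is exact under the sharp null. Under the weak null the resulting reference distribution is itself random, and it need not approximate the true distribution of the statistic.

Studentization restores asymptotic validity in several important cases \citep{DD18,WD21}. A general remedy, built on the prepivoting of \citet{Beran87}, is due to \citet{CF22}: use as the statistic one minus a large-sample Gaussian $p$-value. Their Theorem~1 says that under the weak null the limit law of this statistic is stochastically no larger than the uniform law, while its reference distribution tends to the uniform law. The theorem covers multivariate outcomes, a wide class of statistics, and the rerandomized designs of \citet{MR12}.

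The original proof treats the two distributions separately. For the true distribution it uses the finite population central limit theorem of \citet{LD17}. For the reference distribution it uses a conditional limit theorem of \citet{WD21}, which rests on a finite population strong law and bounded fourth moments. It converts that theorem to an unconditional statement, and later converts back, by a lemma of \citet{DD13}, and it reaches rerandomized designs through \citet{LDR18}. Related analyses also condition on the observed assignment. \citet{ZD21} work almost surely; \citet{WC26} and \citet{LSZ26} apply a central limit theorem for sampling without replacement to the observed outcomes, in the former case along subsequences. On this route one must first show that the random population of observed outcomes is well behaved, and then prove or quote a limit theorem given that population.

Our proof never conditions on the observed outcomes in taking a limit. The idea is that if the observed assignment and two reference assignments were made by independent coin flips, then the three resulting differences in means would together form one sum of independent vectors, with one term per unit. Their joint limit would follow from the ordinary central limit theorem. A single estimate shows that fixing the size of the treated group changes nothing, and rerandomization amounts to conditioning on one event whose probability has a positive limit.

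The devices involved are classical. The coupling with coin flips is due to \citet{Hajek60,Hajek61}, and \citet{LYW23} use it for completely randomized experiments. The use of two reference assignments is due to \citet{Hoeffding52}, and \citet{CR13} combine it with a coupling to study permutation tests for independent samples. As in \citet{CF22}, conservativeness comes from the inequality of \citet{Anderson55}. Our contribution is to couple all three assignments simultaneously, including the one inside the observed outcomes, which makes the conditional theory unnecessary.

In \S\ref{sec:notation} we fix notation and assumptions, and \S\ref{sec:joint} states the joint limit. Section~\ref{sec:prepivot} states the theorem, together with a continuity condition that is missing from its original statement. Section~\ref{sec:comparison} gives the Gaussian comparison and outlines the argument, and \S\ref{sec:discussion} concludes. The appendix contains the remaining proofs.

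\section{Notation and review}\label{sec:notation}

\subsection{Potential outcomes and differences in means}

Unit $i\in\{1,\dots,N\}$ has fixed potential outcomes $y_i(0),y_i(1)\in\R^d$ and fixed covariates $x_i\in\R^k$. The population means are $\bar y(0)$, $\bar y(1)$ and $\bar x$. The sharp null $H_F$ states that $y_i(1)=y_i(0)$ for all $i$, and the weak null $H_N$ states that $\bar y(1)=\bar y(0)$. Let $\Omega_{CRE}$ be the set of vectors in $\{0,1\}^N$ with $n_1$ ones and $n_0=N-n_1$ zeros. If outcomes are generated by the assignment $z$ and analyzed with the labels $w$, the differences in means are
\[
\hat\tau(z,w)=\sum_{i=1}^N\Big(\frac{w_i}{n_1}-\frac{1-w_i}{n_0}\Big)y_i(z_i),\qquad
\hat\delta(w)=\sum_{i=1}^N\Big(\frac{w_i}{n_1}-\frac{1-w_i}{n_0}\Big)x_i .
\]
We stack them as $D(z,w)=\sqrt N\,\big(\hat\tau(z,w),\hat\delta(w)\big)\in\R^{d+k}$.

\subsection{Rerandomized designs}

The assignment is drawn uniformly from $\Omega=\{w\in\Omega_{CRE}:\sqrt N\hat\delta(w)\in M\}$, where $M\subseteq\R^k$ is the set of acceptable imbalances. Complete randomization is the case $M=\R^k$.

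\begin{condition}\label{c:M}
$M$ is closed and convex, has nonempty interior, and satisfies $M=-M$.
\end{condition}

Unless stated otherwise, $Z,W,W'$ are independent and uniform on $\Omega$, with $Z$ the observed assignment. For a positive semidefinite matrix $S$ of order $d+k$, let $\nu_S$ be the law $\Nor(0,S)$ conditioned on $\R^d\times M$. Lemma~\ref{l:cond} in the appendix shows that this is defined even when $S$ is singular.

\subsection{Regularity conditions}

Limits are taken along a sequence of populations with $N\to\infty$. For $j\in\{0,1\}$ put
\[
u_i(j)=\big(y_i(j)-\bar y(j),\;x_i-\bar x\big)\in\R^{d+k},\qquad\text{so that}\quad \sum_{i=1}^N u_i(j)=0 .
\]

\begin{assumption}\label{a:p}
$p_N=n_1/N\to p\in(0,1)$.
\end{assumption}

\begin{assumption}\label{a:cov}
The population covariance matrices of $u_i(1)$, $u_i(0)$ and $u_i(1)-u_i(0)$ converge, to $\Sigma_1$, $\Sigma_0$ and $\Sigma_\tau$ respectively.
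\end{assumption}

\begin{assumption}\label{a:max}
$\max_{i,j}\|u_i(j)\|^2/N\to0$.
\end{assumption}

These follow from Assumptions 1--3 of \citet{CF22}. In particular, their bound on fourth moments gives $\max_{i,j}\|u_i(j)\|^4=O(N)$, which implies Assumption~\ref{a:max}. Define
\begin{equation}\label{eq:V}
V=\frac{\Sigma_1}{p}+\frac{\Sigma_0}{1-p}-\Sigma_\tau,\qquad
\tilde V=\frac{\Sigma_1}{1-p}+\frac{\Sigma_0}{p}.
\end{equation}
Block for block, these are the matrices $V$ and $\tilde V$ of that paper.

\subsection{Two classical results}

We write $\Rightarrow$ for convergence in distribution. Apart from the portmanteau, Slutsky and continuous mapping theorems, the proof of Theorem~\ref{t:main} quotes only the following.

\smallskip\noindent\emph{Lindeberg's theorem} \citep[Proposition 2.27]{vdV98}. For each $N$ let $X_{N1},\dots,X_{NN}$ be independent random vectors whose norms are bounded by a constant $\epsilon_N\to0$. If their covariance matrices have sum tending to $S$, then $\sum_i(X_{Ni}-\E X_{Ni})\Rightarrow\Nor(0,S)$.

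\smallskip\noindent\emph{The Brunn--Minkowski inequality} \citep{Gardner02}. If $C,C'\subset\R^m$ are compact convex sets of equal volume, then $\vol\{(C+C')/2\}\ge\vol(C)$.

\section{A joint limit for the observed and reference differences in means}\label{sec:joint}

\begin{proposition}\label{p:joint}
Under $H_N$, Assumptions \ref{a:p}--\ref{a:max} and Condition \ref{c:M},
\[
\big(D(Z,Z),\,D(Z,W),\,D(Z,W')\big)\;\Rightarrow\;\nu_V\otimes\nu_{\tilde V}\otimes\nu_{\tilde V}.
\]
\end{proposition}

The proof starts from a representation of $D$. Put $q_N=1-p_N$, $c(1)=1/p_N$ and $c(0)=-1/q_N$. For $w\in\Omega_{CRE}$ the weights $c(w_i)$ sum to zero, and under $H_N$ the two potential outcomes are centered at the same point. Hence
\begin{equation}\label{eq:D}
D(z,w)=N^{-1/2}\sum_{i=1}^N c(w_i)\,u_i(z_i).
\end{equation}
We use \eqref{eq:D} to define $D(z,w)$ for all $z,w\in\{0,1\}^N$. Its $i$th term involves only the $i$th coordinates of $z$ and $w$, so the terms are independent when units are assigned by coin flips.

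\section{Gaussian prepivoting}\label{sec:prepivot}

\subsection{The prepivoted statistic}

The base statistic is $T(z,w)=f_{\hat\xi(z,w)}\{\sqrt N\hat\tau(z,w)\}$, where $\hat\xi$ takes values in a metric space $\Xi$. Let $\hat V(z,w)$ be a positive semidefinite covariance estimator of order $d+k$. Both $\hat\xi(z,w)$ and $\hat V(z,w)$ are computed from the outcomes $y_i(z_i)$, the covariates and the labels $w$. Conditions \ref{c:M}--\ref{c:V} are those of \citet{CF22}, written out under $H_N$.

\begin{condition}\label{c:f}
The map $(\eta,a)\mapsto f_\eta(a)\in[0,\infty)$ is continuous on $\Xi\times\R^d$. Each $f_\eta$ is even and has convex sublevel sets.
\end{condition}

\begin{condition}\label{c:xi}
$\hat\xi(Z,Z)\convP\xi$ and $\hat\xi(Z,W)\convP\tilde\xi$ for some $\xi,\tilde\xi\in\Xi$.
\end{condition}

\begin{condition}\label{c:V}
$\hat V(Z,Z)\convP\bar V$ and $\hat V(Z,W)\convP\tilde V$, where $\bar V=V+\diag(\Delta,0)$ for some positive semidefinite $d\times d$ matrix $\Delta$.
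\end{condition}

Let $F_{S,\eta}$ be the distribution function of $f_\eta(A)$ when $(A,B)\sim\nu_S$, with $A\in\R^d$ and $B\in\R^k$. The Gaussian prepivoted statistic and its reference distribution are
\[
G(z,w)=F_{\hat V(z,w),\,\hat\xi(z,w)}\{T(z,w)\},\qquad
\Ph(t)=\frac1{|\Omega|}\sum_{w\in\Omega}\ind\{G(Z,w)\le t\}.
\]

\begin{condition}\label{c:cont}
The distribution functions $\bar F=F_{\bar V,\xi}$ and $\tilde F=F_{\tilde V,\tilde\xi}$ are continuous.
\end{condition}

\begin{remark}
Condition~\ref{c:cont} is not listed in the original theorem, but the original proof uses it. That proof applies the probability integral transform to $\tilde F$, and applies its Lemma~2, which concerns continuous variables, to $\bar F$. The condition cannot simply be dropped: $f_\eta\equiv0$ satisfies Condition~\ref{c:f} and gives $G\equiv1$, for which both conclusions below fail. Appendix~\ref{app:cont} shows that it holds for the usual statistics, and that it is necessary when $f_\eta$ does not depend on $\eta$ and the covariances are nonsingular. For independent samples, a continuity hypothesis of this kind is stated by \citet[Proposition 1]{Fogarty21}.
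\end{remark}

\subsection{The main result}

\begin{theorem}[\citealp{CF22}]\label{t:main}
Suppose that $H_N$, Assumptions \ref{a:p}--\ref{a:max} and Conditions \ref{c:M}--\ref{c:cont} hold. Then $G(Z,Z)$ converges in distribution to a random variable $\tilde U\in[0,1]$ such that $\Pr(\tilde U\le t)\ge t$ for all $t\in[0,1]$. Moreover, $\Ph(t)\convP t$ for all $t\in[0,1]$.
\end{theorem}

\begin{corollary}\label{cor:test}
Let $p_{val}=|\Omega|^{-1}\sum_{w\in\Omega}\ind\{G(Z,w)\ge G(Z,Z)\}$ and $\alpha\in(0,1)$. Under $H_F$, $\Pr(p_{val}\le\alpha)\le\alpha$ for every $N$. Under the hypotheses of Theorem~\ref{t:main}, $\limsup_N\Pr(p_{val}\le\alpha)\le\alpha$.
\end{corollary}

\citet{CF22} obtain the first conclusion of the theorem under Assumption~\ref{a:max} and the second under bounded fourth moments, and they ask whether less would suffice. Here both conclusions hold under Assumption~\ref{a:max}.

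\section{Gaussian comparison and an outline of the proof}\label{sec:comparison}

\subsection{Anderson's inequality}

For completeness we include the argument of \citet{Anderson55}, arranged so as to allow singular covariances.

\begin{lemma}\label{l:anderson}
Let $K\subseteq\R^m$ be closed and convex with $K=-K$. If $X\sim\Nor(0,S)$ and $X'\sim\Nor(0,S')$ with $S'-S$ positive semidefinite, then $\Pr(X'\in K)\le\Pr(X\in K)$.
\end{lemma}

\begin{proof}
For $r>0$ and $v\in\R^m$ let $C_v=\{a:\|a\|\le r,\ S^{1/2}a+v\in K\}$. Convexity and symmetry give $\{C_v+(-C_v)\}/2\subseteq C_0$, so $\vol(C_v)\le\vol(C_0)$ by the Brunn--Minkowski inequality. The standard normal density is a mixture over $r$ of uniform densities on the balls $\{\|a\|\le r\}$. Therefore $\Pr(X+v\in K)\le\Pr(X\in K)$. Now average over $v\sim\Nor(0,S'-S)$.
\end{proof}

\subsection{How the pieces fit together}

Proposition~\ref{p:joint} and the continuous mapping theorem give the joint limit of $G(Z,Z)$, $G(Z,W)$ and $G(Z,W')$. In the first of these the statistic is transformed using a covariance that is at least the true one, so Lemma~\ref{l:anderson} makes the limit conservative. In the other two the covariance is correct, so their limits are independent uniform variables. This determines the limiting mean and variance of $\Ph(t)$.

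\section{Discussion}\label{sec:discussion}

The true and the reference distributions can be read off from the same sum of independent vectors. In that sum $V$ and $\tilde V$ arise directly as covariances, so the moments of the observed outcomes never have to be shown to converge. Rerandomization is handled for $Z$, $W$ and $W'$ in the same step, and no matrix is inverted. Conditions \ref{c:xi} and \ref{c:V} remain hypotheses, as in the original theorem, and must still be checked for the estimators used in a given application.

\appendix
\bigskip
\begin{center}\Large\bfseries Appendix\end{center}

\section{Two useful lemmas}

We use twice the following consequence of the portmanteau theorem.
\begin{equation}\label{eq:port}
\text{If } X_n\Rightarrow X \text{ and } \Pr(X\in\partial Q)=0<\Pr(X\in Q), \text{ then } (X_n\mid X_n\in Q)\Rightarrow(X\mid X\in Q).
\end{equation}
Indeed, for bounded continuous $g$ the function $g\ind_Q$ is continuous off $\partial Q$, so $\E (g\ind_Q)(X_n)\to\E (g\ind_Q)(X)$; divide by the same relation for $g=1$.

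\begin{applemma}\label{l:cond}
Under Condition~\ref{c:M}, every centered Gaussian vector $B\in\R^k$ satisfies $\Pr(B\in\partial M)=0<\Pr(B\in M)$.
\end{applemma}

\begin{proof}
By symmetry and convexity the origin is interior to $M$. Hence $\Pr(B\in M)>0$, and each ray from the origin meets $\partial M$ at most once. Write $B$ as a linear image of a standard normal vector. Given its direction, that vector has a continuously distributed length, and at most one length puts $B$ on $\partial M$.
\end{proof}

\begin{applemma}\label{l:cont}
Under Conditions \ref{c:M} and \ref{c:f}, if $(S_n,\eta_n,t_n)\to(S,\eta,t)$ and $F_{S,\eta}$ is continuous at $t$, then $F_{S_n,\eta_n}(t_n)\to F_{S,\eta}(t)$.
\end{applemma}

\begin{proof}
Let $(A_n,B_n)\sim\nu_{S_n}$ and $(A,B)\sim\nu_S$. Since $\Nor(0,S_n)\Rightarrow\Nor(0,S)$, Lemma~\ref{l:cond} and \eqref{eq:port} give $A_n\Rightarrow A$. Thus $f_{\eta_n}(A_n)-t_n\Rightarrow f_\eta(A)-t$, and the limit has no atom at zero.
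\end{proof}

\section{Proofs of the main results}

\subsection{Proof of Proposition \ref{p:joint}}

In the first two steps $Z,W,W'$ are independent and uniform on $\Omega_{CRE}$.

\medskip\noindent\emph{Step 1: passing to coin flips.}
Draw $N$ independent uniform variables on $[0,1]$. Let $Z$ indicate the $n_1$ smallest, and let $Z^*$ indicate those that are at most $p_N$. Then $Z$ is uniform on $\Omega_{CRE}$ and the $Z_i^*$ are independent Bernoulli$(p_N)$ variables. One indicated set contains the other, so $Z$ and $Z^*$ differ in exactly $|\sum_iZ_i^*-n_1|$ places. By symmetry,
\begin{equation}\label{eq:mismatch}
\Pr(Z_1\ne Z_1^*)=N^{-1}\,\E\Big|\sum_i Z_i^*-n_1\Big|\le N^{-1/2}.
\end{equation}
Let $(W,W^*)$ and $(W',W'^*)$ be independent copies of $(Z,Z^*)$. For $Y$ equal to any of $Z,W,W'$, equation \eqref{eq:D} gives
\[
D(Z,Y)-D(Z^*,Y^*)=\sum_{j=0}^1N^{-1/2}\sum_{i=1}^N e_{ij}\,u_i(j),\qquad
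e_{ij}=c(Y_i)\ind\{Z_i=j\}-c(Y_i^*)\ind\{Z_i^*=j\}.
\]
Fix $j$ and drop it from the notation. The variables $e_1,\dots,e_N$ are exchangeable and uniformly bounded, and $\E e_1^2\to0$ by \eqref{eq:mismatch}. Since $\sum_iu_i=0$, we have $\sum_{i\ne l}u_i^\T u_l=-\sum_i\|u_i\|^2$. Therefore
\[
\E\Big\|N^{-1/2}\sum_i e_iu_i\Big\|^2=\big(\E e_1^2-\E e_1e_2\big)\,\frac1N\sum_i\|u_i\|^2\le 2\,\E e_1^2\cdot\frac1N\sum_i\|u_i\|^2\to0,
\]
by Assumption~\ref{a:cov}. So $D(Z,Y)-D(Z^*,Y^*)\convP0$ in all three cases.

\medskip\noindent\emph{Step 2: the central limit theorem.}
The triple $\big(D(Z^*,Z^*),D(Z^*,W^*),D(Z^*,W'^*)\big)$ equals
\[
N^{-1/2}\sum_{i=1}^N\Big(c(Z_i^*)u_i(Z_i^*),\;\;c(W_i^*)u_i(Z_i^*),\;\;c(W_i'^*)u_i(Z_i^*)\Big).
\]
The summands are independent, and they are uniformly $o(N^{1/2})$ by Assumptions \ref{a:p} and \ref{a:max}. The factors $c(W_i^*)$ and $c(W_i'^*)$ have mean $0$ and variance $1/(p_Nq_N)$, and they are independent of each other and of $Z_i^*$. So the three blocks of a summand are uncorrelated, and the last two have mean zero. The first has mean $u_i(1)-u_i(0)$, which sums to zero over $i$. Writing $v^{\otimes2}=vv^\T$, the covariance matrices are
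\begin{align*}
\frac{u_i(1)^{\otimes2}}{p_N}+\frac{u_i(0)^{\otimes2}}{q_N}-\{u_i(1)-u_i(0)\}^{\otimes2}&\qquad\text{for the first block,}\\
\frac{p_N\,u_i(1)^{\otimes2}+q_N\,u_i(0)^{\otimes2}}{p_Nq_N}&\qquad\text{for each of the other two.}
\end{align*}
Their averages over $i$ tend to the matrices $V$ and $\tilde V$ of \eqref{eq:V}. By Lindeberg's theorem and Step~1,
\begin{equation}\label{eq:cre}
\big(D(Z,Z),D(Z,W),D(Z,W')\big)\Rightarrow\Nor(0,V)\otimes\Nor(0,\tilde V)\otimes\Nor(0,\tilde V).
\end{equation}

\noindent\emph{Step 3: rerandomization.}
The triple in \eqref{eq:cre} lies in $Q=(\R^d\times M)^3$ exactly when $Z$, $W$ and $W'$ all lie in $\Omega$. Given this event, they are independent and uniform on $\Omega$. By Lemma~\ref{l:cond} the limit law gives positive mass to $Q$ and none to $\partial Q$; in particular $\Omega$ is nonempty for large $N$. Conditioning that law on $Q$ yields $\nu_V\otimes\nu_{\tilde V}\otimes\nu_{\tilde V}$, so \eqref{eq:port} completes the proof. \qed

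\subsection{Proof of Theorem \ref{t:main}}

By Proposition~\ref{p:joint} and Conditions \ref{c:f} and \ref{c:xi},
\[
\big(T(Z,Z),T(Z,W),T(Z,W')\big)\Rightarrow(T_0,T_1,T_2),
\]
where $T_0,T_1,T_2$ are independent with distribution functions $F_{V,\xi}$, $\tilde F$, $\tilde F$. The estimators $\hat V$ and $\hat\xi$ have constant limits by Conditions \ref{c:xi} and \ref{c:V}, so they converge jointly with this triple. Condition~\ref{c:cont}, Lemma~\ref{l:cont} and the continuous mapping theorem now give
\begin{equation}\label{eq:G}
\big(G(Z,Z),G(Z,W),G(Z,W')\big)\Rightarrow\big(\bar F(T_0),\tilde F(T_1),\tilde F(T_2)\big).
\end{equation}

\noindent\emph{The true distribution.}
Put $\tilde U=\bar F(T_0)$. Given $t\in(0,1)$, use continuity to choose $s$ with $\bar F(s)=t$. The set $K=\{a:f_\xi(a)\le s\}\times M$ is closed, convex and symmetric, so by Lemma~\ref{l:anderson} it has at least as much mass under $\Nor(0,V)$ as under $\Nor(0,\bar V)$. These two laws give the same mass to $\R^d\times M$, because $V$ and $\bar V$ have the same covariate block. Hence $F_{V,\xi}(s)\ge\bar F(s)$, and
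\[
\Pr(\tilde U\le t)\ge\Pr(T_0\le s)=F_{V,\xi}(s)\ge\bar F(s)=t .
\]
For $t=0$ and $t=1$ the inequality is trivial.

\medskip\noindent\emph{The reference distribution.}
Since $\tilde F$ is continuous, $\tilde F(T_1)$ and $\tilde F(T_2)$ are independent and uniform on $[0,1]$. For $t\in[0,1]$, the definition of $\Ph$ and \eqref{eq:G} give
\[
\E\,\Ph(t)=\Pr\{G(Z,W)\le t\}\to t,\qquad
\E\,\Ph(t)^2=\Pr\{G(Z,W)\le t,\ G(Z,W')\le t\}\to t^2 .
\]
Thus $\E\{\Ph(t)-t\}^2\to0$. \qed

\subsection{Proof of Corollary \ref{cor:test}}

Under $H_F$, $G(z,w)$ does not depend on $z$. So $p_{val}$ is the upper tail probability of $G(Z,Z)$ under its own law, and $\Pr(p_{val}\le\alpha)\le\alpha$. Under $H_N$, fix $t\in(0,1-\alpha)$. With probability tending to one $\Ph(t)<1-\alpha$, and in that case $G(Z,Z)<t$ implies $p_{val}\ge1-\Ph(t)>\alpha$. Therefore
\[
\limsup_N\Pr(p_{val}\le\alpha)\le\limsup_N\Pr\{G(Z,Z)\ge t\}\le\Pr(\tilde U\ge t)\le1-t .
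\]
Let $t$ increase to $1-\alpha$. \qed

\section{Discussing Condition \ref{c:cont}}\label{app:cont}

This appendix is not needed for the proof of Theorem~\ref{t:main}. It describes what Condition~\ref{c:cont} excludes when the covariances are nonsingular, as the Gaussian densities in \citet{CF22} presuppose.

\begin{proposition}\label{p:needed}
Suppose that the hypotheses of Theorem~\ref{t:main} other than Condition~\ref{c:cont} hold, and that $\bar V$ and $\tilde V$ are positive definite.
\begin{enumerate}
\item[(a)] Condition~\ref{c:cont} holds if and only if every level set of $f_\xi$ and of $f_{\tilde\xi}$ has Lebesgue measure zero.
\item[(b)] If $f_\eta=f$ for all $\eta$, then the conclusions of Theorem~\ref{t:main} hold if and only if Condition~\ref{c:cont} does.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) If $S$ is positive definite and $(A,B)\sim\nu_S$, then $A$ has an everywhere positive density. So $F_{S,\eta}$ jumps at $\ell$ exactly when $\{f_\eta=\ell\}$ has positive measure.

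(b) Sufficiency is Theorem~\ref{t:main}. If Condition~\ref{c:cont} fails, then by the proof of (a) $\tilde F$ jumps at some $\ell$. Choose $\tilde F(\ell-)<s<t<\tilde F(\ell)$. As $S\to\tilde V$, Scheff\'e's lemma gives $\nu_S\to\nu_{\tilde V}$ in total variation. Since $f$ is fixed, Condition~\ref{c:V} then gives $G(Z,W)-\tilde F\{T(Z,W)\}\convP0$. But $\tilde F$ takes no value strictly between $\tilde F(\ell-)$ and $\tilde F(\ell)$, so
\[
\E\{\Ph(t)-\Ph(s)\}=\Pr\{s<G(Z,W)\le t\}\to0 .
\]
The second conclusion of the theorem would make this limit $t-s>0$.
\end{proof}

The absolute difference in means, the Hotelling statistics and the maximum absolute $t$-statistic treated by \citet{CF22} all take $f_\eta$ to be a norm or a squared norm. Their level sets are null, so they satisfy Condition~\ref{c:cont} in this setting. By contrast, the truncated statistic $f(a)=\min(\|a\|,1)$ satisfies Condition~\ref{c:f}, but its prepivoted reference distribution does not tend to the uniform law.

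\end{document}
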